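\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\def\cT{{\mathscr T}}
\def\Och{\Omega^{\mathrm{ch}}}
\def\bg{\mathbf{g}}
\newcommand{\lb}[3][\lambda]{[{#2}\,{}_{#1}\,{#3}]}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{thm}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nolabel}[thm]{}

\begin{document}
\title[Supersymmetry of the chiral de Rham complex: a short proof]
{A short proof of the supersymmetry of the chiral de Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ben-Zvi, Heluani and Szczesny that
the smooth chiral de Rham complex carries an $N=1$, $N=2$ or $N=4$
superconformal structure when the manifold is respectively Riemannian,
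Ricci-flat K\"ahler or hyperk\"ahler. The generators are constructed without
coordinates, after which the first two cases reduce to free fields of rank
one. The $N=4$ relations are then obtained by polarizing the $N=2$ relations
over the sphere of complex structures.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The chiral de Rham complex $\Och_M$ of Malikov, Schechtman and Vaintrob
\cite{MSV} is a sheaf of vertex superalgebras which is modelled, in each chart
of a manifold $M$, on the free $bc$--$\beta\gamma$ system. Working on a smooth
Riemannian manifold, Ben-Zvi, Heluani and Szczesny \cite{BHS} wrote down a
global section $H$ of this sheaf, together with a section $J_A$ for each
endomorphism $A$ of the tangent bundle. Their main theorem
\cite[Theorem 7.4]{BHS} says that $H$ generates an $N=1$ superconformal
structure of central charge $3\dim_{\mathbb R}M$, and that the currents $J_A$
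of the complex structures extend it to $N=2$ in the Calabi--Yau case and to
$N=4$ in the hyperk\"ahler case. Their proof expands four superfield brackets
with variable coefficients and checks that the unwanted terms cancel.

In this paper we prove the same theorem, for the same sections, without those
expansions. There are three steps. First, for a $1$-form $\alpha$ and a vector
field $X$, the normally ordered product $\alpha X$ fails to depend only on
$\alpha\otimes X$ by a term which is cancelled by the Leibniz rule for
$\nabla X$. This defines $J_A$ intrinsically. It also defines $H$, which is a
bracket of $J_{\Id}$ with its superpartner. Second, since the sections are
global, we may test them in a chart where the volume density is $1$. There $H$
is the free Neveu--Schwarz vector. On a Calabi--Yau manifold the chart can be
taken holomorphic, and then the current is free as well.

The third step is the main point. Unless a hyperk\"ahler metric is flat, no
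chart makes its three complex structures $I_1,I_2,I_3$ constant, so the second
step does not apply to $N=4$. It does apply, each time in a different chart,
to every complex structure in the sphere that they span, and in particular to
$(I_1+I_2)/\sqrt2$. The $N=2$ relations are quadratic in the current, the
current is linear in the complex structure, and $H$ is always the same. We may
therefore polarize. One use of the Jacobi identity then reduces the $N=4$
relations to the ordinary bracket of two currents. That bracket is a one-line
contraction of fermions, in which no coefficient is differentiated.

Several of these ingredients are known. The free field $N=2$ structure is
classical \cite{FMS,MSV}. The usefulness of charts with constant volume form
goes back to the transformation laws of \cite{MSV}; see also
\cite{Kapustin,EHKZ,LS}. The current of the identity endomorphism comes from
\cite{MSV} and is discussed in \cite{Hsurvey}, and the Neveu--Schwarz vector
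is recovered from a current in \cite{BHS,HZ}. Working with the whole sphere of
complex structures is the basic idea of twistor theory \cite{HKLR}, and
polarizing over it is familiar from hyperk\"ahler Hodge theory, where it shows
that the twisted differentials anticommute. To our knowledge, the new points
are the deduction of $N=4$ from $N=2$ (Lemma \ref{lem:polar}) and the short
proof that the sections are global (Lemma \ref{lem:global}).

Later work has extended the theorem in several directions: to two commuting
copies of the algebra \cite{H2}, to other geometries \cite{HZ,EHKZ,ADG}, and
to factorization algebras \cite{Yanagida}. The proofs in \cite{H2,HZ,ADG}
again rest on long bracket computations, and we do not reprove those
extensions. There is also an $N=4$ structure on the \emph{holomorphic} chiral
de Rham complex, which is free in Darboux coordinates \cite{Song,LS}. It has
different generators and half the central charge of the one considered here.

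Section \ref{sec:va} fixes the rules of calculation. Section \ref{sec:susy}
lists the superconformal relations and proves the two algebraic lemmas.
Sections \ref{sec:cdr} and \ref{sec:kahler} collect what we need about
$\Och_M$ and about K\"ahler metrics, and Section \ref{sec:main} proves the
theorem. Beyond textbook facts, we assume only the construction of the sheaf
$\Och_M$.

\section{Vertex superalgebras}\label{sec:va}

\begin{nolabel}\label{no:rules}
We work over $\mathbb C$ and sum over repeated indices. In a vertex
superalgebra with translation operator $T$, write
$\lb{u}{v}=\sum_{k\ge0}\lambda^k u_{(k)}v/k!$ and $uv=u_{(-1)}v$. The sign
$(-1)^{uv}$ is $-1$ if $u$ and $v$ are both odd, and $1$ otherwise. We use the
following standard identities \cite{Kac}: sesquilinearity and skew-symmetry,
\begin{gather*}
\lb{Tu}{v}=-\lambda\lb{u}{v},\qquad \lb{u}{Tv}=(T+\lambda)\lb{u}{v},\\
\lb{v}{u}=-(-1)^{uv}\lb[-\lambda-T]{u}{v},
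\end{gather*}
and the Jacobi identity, the Wick formula and quasi-associativity,
\begin{align}
\lb[\mu]{u}{\lb{v}{w}}
 &=\lb[\lambda+\mu]{\lb[\mu]{u}{v}}{w}+(-1)^{uv}\lb{v}{\lb[\mu]{u}{w}},
 \label{eq:jacobi}\\
\lb{u}{vw}
 &=\lb{u}{v}w+(-1)^{uv}v\lb{u}{w}
   +\int_0^\lambda\lb[\mu]{\lb{u}{v}}{w}\,d\mu,
 \label{eq:wick}\\
(uv)w-u(vw)
 &=\sum_{k\ge0}\bigl(u_{(-k-2)}v_{(k)}w+(-1)^{uv}v_{(-k-2)}u_{(k)}w\bigr).
 \label{eq:assoc}
\end{align}
If $\lb{u}{v}=0$, then $u(vw)=(-1)^{uv}v(uw)$. The operator $u_{(0)}$ is a
derivation commuting with $T$, and $(Tu)_{(0)}=0$.
\end{nolabel}

\section{SUSY vertex algebras}\label{sec:susy}

\subsection*{The superconformal relations}

\begin{nolabel}
A \emph{SUSY vertex algebra} \cite{HK} is a vertex superalgebra with an odd
operator $S$ which is a derivation of all the products $u_{(k)}v$ and
satisfies $S^2=T$. The superfield of $u$ is $Y(u,z)+\theta Y(Su,z)$, and the
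superfield bracket of \cite{HK,BHS} is
\[
\lb[\Lambda]{u}{v}=\lb{Su}{v}+\chi\lb{u}{v},
\]
where $\chi$ is an odd variable. We write its two components separately. Apart
from this, the following definition is the one used in \cite[\S3]{BHS}.
\end{nolabel}

\begin{defn}\label{defn:N}
Let $c\in\mathbb C$, the \emph{central charge}.
\begin{enumerate}
\item An odd vector $H$ \emph{generates an $N=1$ structure} if
\begin{equation}\label{eq:N1}
\lb{H}{H}=SH+\tfrac c3\lambda^2,\qquad \lb{SH}{H}=(2T+3\lambda)H.
\end{equation}
\item Such an $H$ and an even vector $J$ \emph{generate an $N=2$ structure} if
\begin{align}
\lb{H}{J}&=SJ, & \lb{SH}{J}&=2(T+\lambda)J,\label{eq:primary}\\
\lb{J}{J}&=-\tfrac c3\lambda, & \lb{SJ}{J}&=-H.\label{eq:N2}
\end{align}
\item Vectors $H,J^1,J^2,J^3$ \emph{generate an $N=4$ structure} if each pair
$H,J^r$ generates an $N=2$ structure and, for $r\ne s$,
\begin{equation}\label{eq:N4}
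\lb{J^r}{J^s}=2\varepsilon^{rst}J^t,\qquad
\lb{SJ^r}{J^s}=\varepsilon^{rst}SJ^t.
\end{equation}
Here $\varepsilon$ is alternating and $\varepsilon^{123}=1$.
\end{enumerate}
\end{defn}

The Virasoro vector is $\frac12SH$. All other brackets among these vectors and
their superpartners follow by applying $S$.

\subsection*{Polarization}
Given one more $N=2$ current, the second relation in \eqref{eq:N4} is a
consequence of the first.

\begin{lem}\label{lem:polar}
Suppose that $H$ generates an $N=2$ structure with each of the vectors $u$,
$v$, $w$ and $(u+v)/\sqrt2$. If $\lb{u}{v}=2w$, then $\lb{Su}{v}=Sw$.
\end{lem}

\begin{proof}
Put $P(\lambda)=\lb{Su}{v}$. Comparing the second relation of \eqref{eq:N2}
for $u$, $v$ and $(u+v)/\sqrt2$ gives $\lb{Sv}{u}=-P(\lambda)$. By
skew-symmetry, $\lb{u}{Sv}=P(-\lambda-T)$. Now \eqref{eq:primary} and
\eqref{eq:jacobi} give
\[
2Sw=\lb[\mu]{H}{\lb{u}{v}}
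   =\lb[\lambda+\mu]{Su}{v}+\lb{u}{Sv}
   =P(\lambda+\mu)+P(-\lambda-T).
\]
The variable $\mu$ occurs neither in $2Sw$ nor in $P(-\lambda-T)$. Hence the
polynomial $P$ is constant, and the identity reads $2Sw=2P$.
\end{proof}

\subsection*{Free fields}

\begin{nolabel}\label{no:bc}
A \emph{$bc$--$\beta\gamma$ system of rank $m$} in a SUSY vertex algebra
consists of even vectors $b^i$ and odd vectors $\psi_i$, $1\le i\le m$,
together with $\phi^i=Sb^i$ and $a_i=S\psi_i$, such that the only nonzero
brackets among them are, up to skew-symmetry,
\[
\lb{a_i}{b^j}=\lb{\psi_i}{\phi^j}=\delta_i^j .
\]
The next lemma is classical. We include its proof for completeness.
\end{nolabel}

\begin{lem}\label{lem:free}
For any signs $\epsilon_1,\dots,\epsilon_m$, the vectors
\[
H^0=\phi^ia_i+(Tb^i)\psi_i,\qquad
J=\sqrt{-1}\,\sum_i\epsilon_i\,\phi^i\psi_i
\]
generate an $N=2$ structure of central charge $3m$.
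\end{lem}

\begin{proof}
The $N=2$ relations are preserved by $J\mapsto-J$, and by adding structures
which lie in commuting $S$-stable subalgebras (the central charges add). So we
may take $m=1$ and $J=\sqrt{-1}\,q$, where $q=\phi\psi$ and
$Sq=(Tb)\psi-\phi a$. The brackets with the generators are
\[
\begin{array}{c|cccc}
u & b & \phi & \psi & a\\ \hline
\lb{q}{u}    & 0    & \phi & -\psi & 0\\
\lb{H^0}{u}  & \phi & Tb   & a     & (T+\lambda)\psi\\
\lb{SH^0}{u} & 2Tb  & (2T+\lambda)\phi & (2T+\lambda)\psi & 2(T+\lambda)a
\end{array}
\]
The first two rows come from \eqref{eq:wick} and skew-symmetry, and the third
from $\lb{SH^0}{u}=S\lb{H^0}{u}+\lb{H^0}{Su}$. Applying \eqref{eq:wick} to
each row in turn gives
\begin{gather*}
\lb{q}{q}=\lambda,\qquad \lb{q}{Sq}=-H^0,\qquad \lb{H^0}{q}=Sq,\\
\lb{H^0}{H^0}=\bigl(S(\phi a)-\lambda q+\tfrac12\lambda^2\bigr)
  +\bigl(S((Tb)\psi)+\lambda q+\tfrac12\lambda^2\bigr)=SH^0+\lambda^2,\\
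\lb{SH^0}{H^0}=(2T+3\lambda)H^0,\qquad
\lb{SH^0}{q}=2(T+\lambda)q+\int_0^\lambda(\lambda-2\mu)\,d\mu .
\end{gather*}
The last integral is zero, and $\lb{Sq}{q}=H^0$ by skew-symmetry. These are
the relations \eqref{eq:N1}--\eqref{eq:N2} with $c=3$.
\end{proof}

\section{The smooth chiral de Rham complex}\label{sec:cdr}

\begin{nolabel}\label{no:cdr}
Let $M$ be a smooth manifold of dimension $m$ with complexified tangent bundle
$\cT$. Its chiral de Rham complex $\Och_M$ is a sheaf of SUSY vertex algebras.
We need only the following properties, which are part of its construction by
generators and relations (\cite{MSV,LL}; for this formulation see
\cite[\S5]{BHS} or \cite[Example 5.13]{HK}).
\begin{enumerate}
\item Functions $f$ are even sections, and $1$ is the vacuum. Vector fields
$X$ and $1$-forms $\alpha$ are odd sections. Each $1$-form also gives an even
section $\tau(\alpha)$.
\item These four maps to $\Och_M$ are linear and take multiplication by $f$ to
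the normally ordered product with $f$ on the left. Moreover $Sf=df$ and
$Tf=\tau(df)$.
\item The $\lambda$-brackets among these sections vanish, except for
$\lb{\alpha}{X}=\lb{X}{\alpha}=\langle\alpha,X\rangle$.
\item In a chart $(x^1,\dots,x^m)$, the sections $b^i=x^i$ and
$\psi_i=\partial_i$ form a $bc$--$\beta\gamma$ system, with $\phi^i=dx^i$.
\end{enumerate}
In \cite{BHS} the vectors $b^i,\phi^i,\psi_i,a_i$ are denoted by their
superfields $B^i,SB^i,\Psi_i,S\Psi_i$. Property (4) is preserved by constant
complex linear substitutions. In a holomorphic chart we may and do take the
$x^i$ to be the holomorphic coordinates and their conjugates.
\end{nolabel}

\begin{nolabel}\label{no:end}
We let a section $A=A_i^{\;j}\,dx^i\otimes\partial_j$ of $\cT^*\otimes\cT$ act
on $1$-forms by $A\,dx^j=A_i^{\;j}dx^i$, and we multiply endomorphisms
accordingly:\footnote{This is the product implicit in the proof in \cite{BHS}.
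To use composition on tangent vectors instead, replace $I_3$ by $-I_3$ in
\ref{no:hk}. This only changes the sign of one generator.}
$(AB)_i^{\;j}=A_i^{\;k}B_k^{\;j}$. Suppose that the matrix of $A$ is constant
in some chart, and put $q_A=A_i^{\;j}\phi^i\psi_j$. By \eqref{eq:wick} and
skew-symmetry, for every $1$-form $\alpha$,
\begin{equation}\label{eq:rotate}
\lb{q_A}{\alpha}=A\alpha,\qquad \lb{q_A}{\psi_k}=-A_k^{\;l}\psi_l,\qquad
\lb{q_A}{b^k}=\lb{q_A}{a_k}=0 .
\end{equation}
\end{nolabel}

\section{Recollections on K\"ahler and hyperk\"ahler metrics}\label{sec:kahler}

\begin{nolabel}\label{no:kahler}
Let $g$ be a Riemannian metric on $M$ and $\nabla$ its Levi-Civita connection.
In a chart, put $\bg=\log\sqrt{\det g_{ij}}$ (for a holomorphic chart, compute
this in the underlying real coordinates). Let $\Gamma$ be the matrix of
$1$-forms
$\Gamma_j^{\;i}=\langle dx^i,\nabla\partial_j\rangle=\Gamma^i_{jk}dx^k$. Then
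$\tr\Gamma=d\bg$, and $\Gamma$ commutes with any parallel endomorphism whose
matrix is constant.

If $g$ is K\"ahler for the complex structure $I$, then in a holomorphic chart
$I$ is constant and diagonal, with entries $\pm\sqrt{-1}$. The usual formulas
for the connection and the Ricci form $\rho$ \cite[Chapter 4]{Joyce} give
\begin{equation}\label{eq:kahler}
\tr(I\Gamma)=\sqrt{-1}\,(\partial-\bar\partial)\bg,\qquad
\rho=-\sqrt{-1}\,\partial\bar\partial\bg .
\end{equation}
By a \emph{Calabi--Yau} manifold we mean any Ricci-flat K\"ahler manifold.
\end{nolabel}

\begin{lem}\label{lem:chart}
Every point of a Riemannian manifold lies in a chart with $\bg=0$. On a
Calabi--Yau manifold this chart can be chosen holomorphic.
\end{lem}

\begin{proof}
Start from any chart and replace $x^1$ by a local solution $y$ of
$\partial y/\partial x^1=e^{\bg}$. In the Calabi--Yau case start from
holomorphic coordinates $z^i$. By \eqref{eq:kahler} the real function $\bg$ is
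pluriharmonic, so locally $\bg=h+\bar h$ with $h$ holomorphic. Replace $z^1$
by a holomorphic solution $y$ of $\partial y/\partial z^1=e^h$. In both cases
the real Jacobian of the substitution is $e^{\bg}$, so the volume density
becomes $1$.
\end{proof}

\begin{nolabel}\label{no:hk}
The metric $g$ is \emph{hyperk\"ahler} if it is K\"ahler for three complex
structures satisfying $I_1I_2=-I_2I_1=I_3$. Such a metric is Ricci-flat. For
every unit vector $(t_1,t_2,t_3)\in\mathbb R^3$, the endomorphism
$t_1I_1+t_2I_2+t_3I_3$ is again a complex structure for which $g$ is K\"ahler.
For both facts see \cite[Chapter 7]{Joyce}.
\end{nolabel}

\section{Superconformal structures from a metric}\label{sec:main}

\begin{nolabel}
Let $(M,g)$ be a Riemannian manifold and $A$ an endomorphism of its tangent
bundle. The sections of \cite{BHS} are given in a chart by
\begin{align}
J_A&=(A_i^{\;j}\phi^i)\psi_j+\Gamma^i_{jk}A_i^{\;j}\,Tb^k
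    =(A\,dx^j)\psi_j+\tau\bigl(\tr(A\Gamma)\bigr),\label{eq:J}\\
H&=\phi^ia_i+(Tb^i)\psi_i-TS\bg .\label{eq:H}
\end{align}
Note that $J_A$ is $\mathbb C$-linear in $A$.
\end{nolabel}

\begin{lem}\label{lem:global}
The expressions $J_A$ and $H$ are independent of the chart, and so define
global sections of $\Och_M$.
\end{lem}

\begin{proof}
For a $1$-form $\alpha$ and a vector field $X$ put
\[
\sigma(\alpha,X)=\alpha X+\tau\langle\alpha,\nabla X\rangle .
\]
By \eqref{eq:assoc} and \ref{no:cdr} we have
$(f\alpha)X=f(\alpha X)+\langle\alpha,X\rangle Tf$, while
$\alpha(fX)=f(\alpha X)$. Since $\nabla(fX)=f\nabla X+df\otimes X$, it follows
that
\[
\sigma(f\alpha,X)=f\,\sigma(\alpha,X)+\langle\alpha,X\rangle Tf
                 =\sigma(\alpha,fX).
\]
Thus $\sigma$ factors through the tensor product over functions, and defines a
map of sheaves $\cT^*\otimes\cT\to\Och_M$. Its value on
$A=(A\,dx^j)\otimes\partial_j$ is $J_A$.

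In particular, the sections
\[
J_{\Id}=q_{\Id}+T\bg,\qquad SJ_{\Id}=(Tb^i)\psi_i-\phi^ia_i+TS\bg
\]
are global. By \eqref{eq:rotate}, and because $S\bg$ is a $1$-form, the
derivation $(J_{\Id})_{(0)}=(q_{\Id})_{(0)}$ multiplies the three terms of
$SJ_{\Id}$ by $-1$, $1$ and $1$. Hence $H=-(J_{\Id})_{(0)}SJ_{\Id}$, which is
global.
\end{proof}

\begin{thm}[Ben-Zvi--Heluani--Szczesny]\label{thm:main}\hfill
\begin{enumerate}
\item On a Riemannian manifold of dimension $n$, the section $H$ generates an
$N=1$ structure of central charge $3n$.
\item On a Calabi--Yau manifold of real dimension $2n$ with complex structure
$I$, the sections $H,J_I$ generate an $N=2$ structure of central charge $6n$.
\item On a hyperk\"ahler manifold of real dimension $4n$, the sections
$H,J_{I_1},J_{I_2},J_{I_3}$ generate an $N=4$ structure of central charge
$12n$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:global}, each relation is an identity between global
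sections. It can therefore be checked near each point in a chart of our
choice.
\begin{enumerate}
\item In a chart given by Lemma \ref{lem:chart} we have $H=H^0$, and Lemma
\ref{lem:free} applies.

\item In a holomorphic chart given by Lemma \ref{lem:chart} we have $H=H^0$,
and $J_I=q_I$ by \eqref{eq:kahler}. Since $I$ is diagonal with entries
$\pm\sqrt{-1}$, Lemma \ref{lem:free} applies again.

\item Let $A=I_r$ and $B=I_s$ with $r\ne s$, and let
$C=AB=\varepsilon^{rst}I_t$. By \ref{no:hk}, part (2) applies to each of $A$,
$B$, $C$ and $(A+B)/\sqrt2$. The section $H$ depends only on $g$, so this one
section generates an $N=2$ structure of central charge $12n$ with each of
$J_A$, $J_B$, $J_C$ and $(J_A+J_B)/\sqrt2$. By Lemma \ref{lem:polar}, both
relations \eqref{eq:N4} will follow from $\lb{J_A}{J_B}=2J_C$.

Take a chart with $\bg=0$ which is holomorphic for $A$, so that $J_A=q_A$. The
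matrix $A$ commutes with $\Gamma$ and anticommutes with $B$ and $C$.
Conjugation by $A$ therefore changes the signs of $C$, $B\Gamma$ and
$C\Gamma$, and all three have trace zero. In particular
$J_B=(B\,dx^k)\psi_k$ and $J_C=(C\,dx^k)\psi_k$. Now \eqref{eq:wick} and
\eqref{eq:rotate} give
\[
\lb{J_A}{J_B}=(AB\,dx^k)\psi_k-(BA\,dx^k)\psi_k+\lambda\tr(AB)=2J_C ,
\]
as required.\qedhere
\end{enumerate}
\end{proof}

\begin{rem}\hfill
\begin{enumerate}
\item The summands $H^0$ and $TS\bg$ of $H$ are not separately independent of
the chart. For the metric $dx^2$ on the half-line $x>0$, the section $TS\bg$
is zero in the coordinate $x$, and equals $T\,dy\neq0$ in the coordinate
$y=\log x$. This is why Lemma \ref{lem:global} treats $H$ as a whole. No
orientation of $M$ is needed.

\item The proof of part (3) works without a metric. Let $\nabla$ be a
torsion-free connection which preserves a quaternionic triple $I_1,I_2,I_3$
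and a positive density, written $e^{\bg}|dx|$ in a chart. (These are the
hypercomplex manifolds with Obata holonomy in $SL(n,\mathbb H)$; see
\cite{Verbitsky}.) Then $\tr\Gamma=d\bg$, which is all that Lemma
\ref{lem:global} uses. Each $A$ in the sphere of \ref{no:hk} is parallel,
hence integrable. In a holomorphic chart for $A$ the Christoffel symbols of
mixed type vanish, because $\Gamma$ commutes with $A$ and there is no torsion.
So $\tr(A\Gamma)=\sqrt{-1}(\partial-\bar\partial)\bg$ as before. The
differential of this form is $\tr(AR)$, where $R$ is the curvature.
Conjugation by a parallel complex structure anticommuting with $A$ shows that
$\tr(AR)=0$. Thus $\bg$ is pluriharmonic, and the proofs of Lemma
\ref{lem:chart} and Theorem \ref{thm:main} again give an $N=4$ structure of
central charge $12n$.
\end{enumerate}
\end{rem}

\end{document}
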